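\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Vs}{\mathcal V}
\newcommand{\Ba}{\mathbb B}
\newcommand{\ee}{\mathbf e}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Non-diagonality]{Actions that are diagonal in no groupoid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

When a one-parameter action on a $C^*$-algebra comes from a continuous real-valued homomorphism on an \'etale groupoid, the theorems of Renault and Neshveyev, \cite{Re1}, \cite{N}, describe its KMS states by measures on the unit space and traces on the isotropy groups. Christensen and Thomsen call such actions \emph{diagonal}. They point out in \cite{CT} that nearly every action whose KMS states have been determined is diagonal, and they show that for a fixed minimal and topologically principal groupoid a single diagonal KMS weight forces the action to be diagonal.

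This raises the question of how much the groupoid picture covers when the groupoid is not fixed. There are two freedoms to take into account. One is the choice of groupoid; by \cite{Li} every classifiable simple $C^*$-algebra has a twisted groupoid model, and in general it has many. The other is to perturb the action by a cocycle, which physically is a local change of the Hamiltonian. Can every action be made diagonal by using both? We show that the answer is negative for the time evolution of a translation invariant quantum spin system of finite range, and that it is negative on every infinite dimensional simple unital separable $C^*$-algebra.

For the matrix algebra $M_n$ the answer is positive, by the spectral theorem. The first difficulty appears when the Hamiltonian depends on a parameter. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and consider
$$
z_1\sigma_1+z_2\sigma_2+z_3\sigma_3
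$$
for $z$ in the closed unit ball $\Ba$ of $\mathbb R^3$. Over the boundary sphere the two eigenspaces form line bundles with Chern numbers $\pm1$, so they do not extend over $\Ba$, and the family can not be diagonalised continuously. This is Berry's monopole, \cite{Be}; see \cite{GP} for such obstructions to diagonalisation, and \cite{LR} for their role in the existence of Cartan subalgebras. By itself the example says nothing about our question, because the action it defines on $C(\Ba,M_2)$ is inner and a cocycle removes it. We shall therefore place infinitely many monopoles in the ground state representations of an action, further and further away. A cocycle can not reach the distant ones. A groupoid can try to hide a monopole in its isotropy groups, but this raises a certain multiplicity, and we get a contradiction by starting where the multiplicity is minimal.

The closest earlier work concerns AF flows, which are the actions on AF algebras with an increasing sequence of invariant finite dimensional subalgebras with dense union. They fix a canonical AF diagonal. Kishimoto constructed actions on UHF algebras which are not cocycle perturbations of AF flows, \cite{K2}, but the known examples of this type are built from another Cartan subalgebra, cf. Section 2 of \cite{K4}. Bratteli and Kishimoto, \cite{BK}, set out to show that the time evolutions of quantum lattice models are in general not inner perturbations of AF flows, and obtained a partial result from continuous symmetry breaking. Our first theorem gives a lattice model which is excluded from the AF flows and from every other groupoid model as well.

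\section{Notation and main results}

In the following $A$ is a unital separable $C^*$-algebra, and a \emph{flow} is a continuous one-parameter group $\alpha$ of automorphisms of $A$. Its generator is denoted by $\delta$, and KMS states are defined with the sign convention of \cite{BR}. The flow is \emph{approximately inner} when it is a pointwise limit of inner flows, uniformly for $t$ in compact sets. A \emph{cocycle perturbation} of $\alpha$ is a flow $\Ad u_t\circ\alpha_t$, where $u$ is a continuous path of unitaries in $A$ with $u_{s+t}=u_s\alpha_s(u_t)$. For $h=h^*\in A$ we let $\alpha^h$ be the flow with generator $\delta+i[h,\cdot]$. By Corollary 1.2 in \cite{K1} every cocycle perturbation of $\alpha$ is conjugate, by an inner automorphism, to some $\alpha^h$.

To cover all groupoid models at once we use an abstract definition. Let $D\subseteq A$ be an abelian $C^*$-subalgebra containing $1$. We say that $\alpha$ is \emph{diagonal over $D$} when $\alpha$ fixes $D$ pointwise and $A$ is generated by a set $N=N^*$ such that
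\begin{equation}\label{diag}
v^*Dv\subseteq D\quad\text{and}\quad v^*\alpha_t(v)\in D
\end{equation}
for all $v\in N$ and $t\in\mathbb R$. We say that $\alpha$ is \emph{diagonalisable} when some cocycle perturbation of $\alpha$ is diagonal over some $D$. Recall that a masa $D$ is \emph{regular} when its normalisers, i.e. the elements $v$ with $v^*Dv\cup vDv^*\subseteq D$, generate $A$. Cartan subalgebras are regular masas, \cite{Re2}.

\begin{lemma}\label{models}
\begin{enumerate}
\item[a)] Let $A$ be the full or reduced $C^*$-algebra of an \'etale groupoid $\mathcal G$, possibly twisted, and let $c:\mathcal G\to\mathbb R$ be a continuous homomorphism. The flow $\sigma^c$ given by $\sigma^c_t(f)=e^{itc}f$ is diagonal over $C(\mathcal G^{(0)})$.
\item[b)] A flow which fixes a regular masa $D$ pointwise is diagonal over $D$.
\end{enumerate}
\end{lemma}
\begin{proof} For a), let $N$ consist of the continuous sections with compact support in an open bisection. For b), let $v$ be a normaliser and put $x=v^*\alpha_t(v)$. When $d\in D$ we have $v(v^*v)d=(vdv^*)v$. Applying $\alpha_t$ and multiplying by $v^*$ we see that $x$ commutes with $(v^*v)d$, and hence with $(v^*v)^{1/n}d$. Since $(v^*v)^{1/n}x$ and $x(v^*v)^{1/n}$ both converge to $x$, it follows that $x$ commutes with $D$. Thus $x\in D$.
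\end{proof}

No assumption is made in a) on the isotropy groups, the unit space or the amenability of $\mathcal G$. A flow which is not diagonalisable is therefore not cocycle conjugate to $\sigma^c$ for any $\mathcal G$, any twist and any $c$. Our main results are the following.

\begin{thm}\label{spin} There is a translation invariant interaction of finite range on $\mathbb Z^3$, with the matrix algebra $M_{25}$ at each site, whose time evolution is not diagonalisable. No cocycle perturbation of it leaves a regular masa globally invariant.
\end{thm}

\begin{thm}\label{general} Let $A$ be a unital separable $C^*$-algebra which is not of type I. There is an approximately inner flow $\alpha$ on $A$ with the following properties.
\begin{enumerate}
\item[a)] $\alpha$ is not diagonalisable. If $A$ is simple, no cocycle perturbation of $\alpha$ leaves a regular masa globally invariant.
\item[b)] For each $\beta\neq0$, quasi-equivalence defines a bijection between the extremal $\beta$-KMS states for $\alpha$ and the extremal tracial states of $A$.
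\end{enumerate}
\end{thm}

By b) the extremal KMS states of $\alpha$ are, up to quasi-equivalence, those of the trivial flow, so they give no warning of a). A simple unital $C^*$-algebra of type I is a matrix algebra, and we obtain the following.

\begin{cor}\label{iff} Let $A$ be a simple unital separable $C^*$-algebra. The following are equivalent:
\begin{enumerate}
\item[1)] $A$ is a matrix algebra.
\item[2)] Every flow on $A$ is conjugate to $\sigma^c$ for some \'etale groupoid and some continuous homomorphism $c$.
\item[3)] Every flow on $A$ has a cocycle perturbation which leaves a Cartan subalgebra globally invariant.
\item[4)] Every approximately inner flow on $A$ is diagonalisable.
\end{enumerate}
\end{cor}

Both theorems rest on Proposition \ref{obstruction}. They are proved, independently of each other, in Sections \ref{secspin} and \ref{secgen}.

\section{Conditions on ground states that prevent diagonality}

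\subsection{Representations with an energy bounded below}

When $H$ is a self-adjoint operator which is bounded below, $E(H)$ denotes the infimum of its spectrum and $E_e(H)\in(-\infty,\infty]$ the infimum of its essential spectrum. A \emph{covariant pair} for $\alpha$ is a pair $(\pi,H)$, where $\pi$ is an irreducible representation of $A$ on a Hilbert space $\Hs$ and $H$ is a self-adjoint operator on $\Hs$, bounded below, such that $\Ad e^{itH}\circ\pi=\pi\circ\alpha_t$. Then $(\pi,H+\pi(h))$ is a covariant pair for $\alpha^h$.

\begin{lemma}\label{mult} Assume that $\alpha$ is diagonal over $D$, and let $(\pi,H)$ be a covariant pair with $E_e(H)>E(H)$. For a character $x$ of $D$, set
$$
\Hs_x=\{\xi\in\Hs:\ \pi(d)\xi=x(d)\xi\ \ \forall d\in D\}.
$$
Then $\Hs=\bigoplus_x\Hs_x$. The non-zero spaces $\Hs_x$ all have the same finite dimension $m(\pi)$, and $H$ acts as a scalar on each of them.
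\end{lemma}
\begin{proof} Each $\Hs_x$ reduces $H$. Assume that $\Hs_x\ne0$ and let $v\in N$. If $x(v^*v)=0$, then $\pi(v)\Hs_x=0$. Otherwise set $x'(d)=x(v^*dv)/x(v^*v)$. The identity $dv(v^*v)=v(v^*dv)$ shows that $\pi(v)$ maps $\Hs_x$ into $\Hs_{x'}$. It is a multiple of an isometry there, and the same argument applied to $v^*$ shows that it is onto. Furthermore $\alpha_t(v)v^*v=\alpha_t(vv^*v)=v\,v^*\alpha_t(v)$, so by \eqref{diag} there are scalars $\lambda(t)$ such that
$$
e^{itH}\pi(v)\xi=\pi(\alpha_t(v))e^{itH}\xi=\lambda(t)\pi(v)e^{itH}\xi,\qquad \xi\in\Hs_x .
$$
It follows that $\lambda(t)=e^{ict}$ for some $c\in\mathbb R$. Hence a product of elements from $N$ either annihilates $\Hs_x$, or acts as a multiple of a unitary from $\Hs_x$ onto some $\Hs_{x'}$ and shifts $H$ by a constant.

The eigenspace of $H$ for $E(H)$ is finite dimensional, non-zero and invariant under $\pi(D)$. It therefore contains a non-zero joint eigenspace of $\pi(D)$ and $H$, say of dimension $m$. Since $\pi$ is irreducible, the images of this space under products from $N$ span $\Hs$. Thus $\Hs$ is the direct sum of joint eigenspaces of dimension $m$, and any one of them is carried onto any other by such a product. If two of them were contained in the same $\Hs_x$, then $H|_{\Hs_x}$ would be unitarily equivalent to $H|_{\Hs_x}+c$ for some $c\neq0$. This is impossible because $H$ is bounded below.
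\end{proof}

The next lemma is a standard consequence of the spectrum condition.

\begin{lemma}\label{fixed} Assume that $A$ is simple and that $\alpha$ has a covariant pair. If a cocycle perturbation of $\alpha$ leaves an abelian $C^*$-subalgebra $D$ globally invariant, it fixes $D$ pointwise.
\end{lemma}
\begin{proof} The perturbation also has a covariant pair $(\pi,H)$. If it acts non-trivially on $D$, the Arveson spectrum of its restriction to $D$ is symmetric and different from $\{0\}$. There are then $0\ne d\in D$ and $\epsilon>0$ such that $\pi(d)$ maps the spectral subspace of $H$ for $(-\infty,t]$ into that for $(-\infty,t-\epsilon]$, for all $t$. A vector in such a subspace is annihilated by a power of $\pi(d)$, and hence by the normal operator $\pi(d)$. So $\pi(d)=0$, contradicting the simplicity of $A$.
\end{proof}

\subsection{Monopoles}

We consider $\sigma_1,\sigma_2,\sigma_3$ as elements of the lower right $2\times2$ corner of $M_3$, and let $f$ be the unit of this corner. Set
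$$
M(z)=2f+z_1\sigma_1+z_2\sigma_2+z_3\sigma_3,\qquad z\in\Ba .
$$
The eigenvalues of $M(z)$ are $0$ and $2\pm|z|$. Fix continuous functions $\phi_0,\phi_1,\phi_2:\mathbb R\to[0,1]$, vanishing outside $[-1,4]$, such that $\phi_0(0)=1$, $\phi_1(0)=0$, $\phi_0=0$ and $\phi_1=1$ on $[1,3]$, $\phi_2\le\phi_1$, $\phi_2(1)=1$ and $\phi_2(3)=0$. Then $\phi_0(M(z))=1-f$ and $\phi_1(M(z))=f$. For $z\in S^2=\partial\Ba$, the matrix $\phi_2(M(z))$ is a projection of rank one, and it defines a line bundle over $S^2$ with Chern number $\pm1$.

A \emph{monopole of scale} $\kappa>0$ is a family $K=(K_z)_{z\in\Ba}$ of self-adjoint operators on a Hilbert space $\Vs$ such that $E(K_z)=0$ and $E_e(K_z)\ge5\kappa$, and for which there is an isometry $V:\mathbb C^3\to\Vs$ with
\begin{equation}\label{mono}
\left\|\phi_j(K_z/\kappa)-V\phi_j(M(z))V^*\right\|\le\tfrac18,\qquad z\in\Ba,\ j=0,1,2 .
\end{equation}
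For example, $M$ is a monopole of scale $1$. A collection $\mathcal R$ of covariant pairs, with a common lower bound for the operators $H$, will be called a \emph{$K$-family} when the following holds. For each $(\pi,H)\in\mathcal R$, acting on $\Hs$, there are pairs $(\pi_{n,z},H_{n,z})\in\mathcal R$ acting on $\Hs\otimes\Vs$, for $z\in\Ba$ and all large $n$, such that for all $a\in A$ and $g\in C_0(\mathbb R)$,
\begin{enumerate}
\item[A)] $z\mapsto\pi_{n,z}(a)$ and $z\mapsto g(H_{n,z})$ are strongly continuous, and
\item[B)] $\displaystyle\lim_{n\to\infty}\sup_{z\in\Ba}\left\|\pi_{n,z}(a)g(H_{n,z})-(\pi(a)\otimes1)\,g(H\otimes1+1\otimes K_z)\right\|=0$.
\end{enumerate}

\begin{prop}\label{obstruction} Let $K$ be a monopole of scale $\kappa$ and $\mathcal R$ a $K$-family for $\alpha$. Assume that for every $h=h^*\in A$ there is a pair $(\pi,H)\in\mathcal R$ such that
\begin{equation}\label{gap}
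E_e(H+\pi(h))>E(H+\pi(h))+4\kappa .
\end{equation}
Then $\alpha$ is not diagonalisable.
\end{prop}
\begin{proof} The pairs $(\pi,H+\pi(h))$ form a $K$-family for $\alpha^h$. Indeed, when $\lambda>\|h\|$ the series
$$
(H+\pi(h)\pm i\lambda)^{-1}=\sum_{k\ge0}(H\pm i\lambda)^{-1}\left(-\pi(h)(H\pm i\lambda)^{-1}\right)^k
$$
converges at a rate independent of the pair. So A) and B) persist for the two functions $g(t)=(t\pm i\lambda)^{-1}$, and these generate $C_0(\mathbb R)$. It suffices therefore to derive a contradiction from the assumption that $\alpha$ itself is diagonal over $D$ and that
$$
\mathcal R_0=\{(\pi,H)\in\mathcal R:\ E_e(H)>E(H)+4\kappa\}
$$
is not empty. Choose $(\pi,H)\in\mathcal R_0$ such that $m=m(\pi)$ is minimal, and set $s=E(H)$.

The operator $H\otimes1+1\otimes K_z$ has lowest spectral value $s$, and its essential spectrum lies above $\min\{E_e(H),s+5\kappa\}>s+4\kappa$. The numbers $E$ and $E_e$ are determined by the norm and the essential norm of a resolvent taken below the common lower bound. It follows therefore from B) that $(\pi_{n,z},H_{n,z})\in\mathcal R_0$ for all $z$ when $n$ is large.

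By Lemma \ref{mult} the spectral subspace of $H$ for $(-\infty,s+4\kappa]$ is a finite sum of spaces $\Hs_x$. Let $P$ be the projection onto one of them on which $H=s$. There is a positive $d\in D$ such that $\pi(d)1_{(-\infty,s+4\kappa]}(H)=P$. Set $g_j(t)=\phi_j((t-s)/\kappa)$. Since $K_z\ge0$ and $g_j$ vanishes above $s+4\kappa$,
$$
(\pi(d)\otimes1)\,g_j(H\otimes1+1\otimes K_z)=P\otimes\phi_j(K_z/\kappa).
$$
By B) and \eqref{mono} we can fix a large $n$ such that the positive operators $T_j(z)=\pi_{n,z}(d)g_j(H_{n,z})$ satisfy
$$
\|T_j(z)-P_j(z)\|<\tfrac14,\qquad\text{where } P_j(z)=P\otimes V\phi_j(M(z))V^* .
$$
We consider $z\in\Ba$ when $j=0,1$, and $z\in S^2$ when $j=2$. Then $P_0(z),P_1(z),P_2(z)$ are projections of rank $m,2m,m$, respectively, and the spectrum of $T_j(z)$ avoids $[\frac14,\frac34]$. Let $Q_j(z)$ be the spectral projection of $T_j(z)$ for $(\frac12,\infty)$. Then $\|Q_j(z)-P_j(z)\|<\frac12$, so the two projections have the same rank. By A) the map $Q_j$ is strongly continuous, and it is norm continuous because the rank is finite and constant.

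Call the projections onto the non-zero eigenspaces of $\pi_{n,z}(D)$ the \emph{atoms} at $z$. By Lemma \ref{mult} each $T_j(z)$ is a scalar on each atom, so $Q_j(z)$ is a sum of atoms. Since $Q_0(z)$ has rank $m$ we get $m(\pi_{n,z})\le m$, and then $m(\pi_{n,z})=m$ by the minimality of $m$. Thus $Q_1(z)$ is the sum of exactly two atoms. For $z\in S^2$ the projection $Q_2(z)$ is one of these two, because $g_2\le g_1$.

\begin{obs}\label{split} There are norm continuous maps $R,R'$ on $\Ba$ such that $R(z)$ and $R'(z)$ are the two atoms under $Q_1(z)$.
\end{obs}

To see this, let $z_0\in\Ba$ and choose a self-adjoint $d'\in D$ which acts as $1$ on one of the two atoms under $Q_1(z_0)$ and as $0$ on the other. The map $z\mapsto\pi_{n,z}(d')Q_1(z)$ is norm continuous. For $z$ near $z_0$ its spectral projection for $(\frac12,\infty)$ is continuous in $z$, has rank $m$ and is a sum of atoms, so it is one of the two atoms under $Q_1(z)$. Hence the atoms under $Q_1$ form a two-sheeted covering of $\Ba$. The covering is trivial since $\Ba$ is simply connected, and this proves Observation \ref{split}.

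As $\|R(z)-R'(z)\|=1$ and $S^2$ is connected, $Q_2$ is the restriction to $S^2$ of either $R$ or $R'$. The vector bundle defined by $Q_2$ therefore extends over $\Ba$ and is trivial. But it is isomorphic to the bundle defined by $P_2$, which has Chern number $\pm m\neq0$. This is the desired contradiction.
\end{proof}

\section{A quantum spin system}\label{secspin}

\subsection{A gapped model with a continuous symmetry}

To obtain a monopole we need a connected family of ground states which all have a spectral gap. A broken symmetry which commutes with translations would produce Goldstone modes, so we use one whose charges grow exponentially. That such symmetries can be broken without closing the gap has been argued in the physics literature, cf. \cite{HL}, \cite{CZL}. We use two multipliers, $2$ and $3$, in order to make the ground state vector unique in its representation. The proof of the gap is a version of Nachtergaele's martingale method, \cite{Na}.

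Let $\ee_1,\ee_2$ be the standard basis of $\mathbb Z^2$, let $\Delta=\{(i,j):i,j\ge0\}$, and put $w(i,j)=2^i3^j$ and
$$
\mathcal N=\{0,\ \ee_2,\ \ee_1,\ 2\ee_1,\ \dots,\ 6\ee_1\}.
$$
We identify $\mathbb C^2$ with $L^2(\{0,1\})$ for the uniform probability measure, and denote the variable at the site $u$ by $n_u$. For $v\in\mathbb Z^2$, let $P_v$ be the projection in $L^2(\{0,1\}^{v+\mathcal N})$ onto the functions of the charge $\sum_{u\in v+\mathcal N}w(u)n_u$. As $w$ is multiplicative, $P_v$ is the translate of $P_0$. Note that $P_v1=1$.

\begin{lemma}\label{hook} Let $\psi\in L^2(\{0,1\}^\Delta)$ be orthogonal to the constants. Then
$$
\sum_{v\in\Delta}\|(1-P_v)\psi\|^2\ge\tfrac14\|\psi\|^2 .
$$
\end{lemma}
\begin{proof} Set $\chi_u=(-1)^{n_u}$. The charge of $\mathcal N$ is $n_0+r$, where
$r=3n_{\ee_2}+\sum_{i=1}^62^in_{i\ee_1}$ is an injective function of seven variables with range
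$$
S=\{0\}\cup\{2,3,\dots,127\}\cup\{129\}.
$$
A value of the charge in $S\cap(S+1)$ is attained by two configurations, on which $\chi_0$ has opposite signs. Each of the six remaining values is attained once. It follows that $\|P_v\chi_v\|^2=\epsilon^2$, where $\epsilon^2=6/256$.

Order $\Delta$ lexicographically; then $v$ is the smallest element of $v+\mathcal N$. The functions $\chi_F=\prod_{u\in F}\chi_u$, with $F\subseteq\Delta$ finite, form an orthonormal basis. Let $D_v$ be the projection onto the closed span of those with $\max F=v$. Then $\psi=\sum_vD_v\psi$ and $D_v\psi=\chi_v\psi_v$, where $\psi_v$ depends only on sites smaller than $v$. Hence $P_vD_v\psi=(P_v\chi_v)\psi_v$. This vector has norm $\epsilon\|D_v\psi\|$. It lies in the range of $\sum_{u\in v+\mathcal N}D_u$, because $P_v\chi_v$ is a function with mean zero of the sites in $v+\mathcal N$. By the Cauchy--Schwarz inequality,
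\begin{align*}
\|\psi\|^2&=\sum_v\langle D_v\psi,(1-P_v)\psi\rangle+\sum_v\langle P_vD_v\psi,\psi\rangle\\
&\le\|\psi\|\Big(\sum_v\|(1-P_v)\psi\|^2\Big)^{1/2}+\epsilon\|\psi\|\Big(\sum_v\sum_{u\in v+\mathcal N}\|D_u\psi\|^2\Big)^{1/2}.
\end{align*}
Since $\mathcal N$ has eight elements, the last term is at most $\epsilon\sqrt8\,\|\psi\|^2\le\frac12\|\psi\|^2$.
\end{proof}

\subsection{The interaction in a plane}

At each site of $\mathbb Z^2$ we place the $25$-dimensional Hilbert space
$$
\mathbb C\omega\ \oplus\ \left(\mathbb C^3\otimes\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2\right).
$$
A site is \emph{off} in the first summand and \emph{on} in the second. Let $s_u$ be the projection onto the second summand at $u$; operators on this summand are extended by zero. For $\mu=1,2,3$, let $P_{v,\mu}$ act as $P_v$ on the $\mu$'th copies of $\mathbb C^2$ when all sites in $v+\mathcal N$ are on, and as zero otherwise. Let $Y_\mu$ be the second Pauli matrix acting on the $\mu$'th copy of $\mathbb C^2$, and set
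$$
W=2f+\sum_{\mu=1}^3\sigma_\mu\otimes Y_\mu .
$$
Then $W=Wf$, and $0\le W\le4$ because the last sum has norm $\sqrt3$. We write $f_v$ and $W_v$ for the copies of $f$ and $W$ at $v$. With $c_v=(1-s_{v-\ee_1})(1-s_{v-\ee_2})$ and a constant $\kappa>0$ to be chosen, the interaction is
\begin{equation}\label{Phi}
\begin{split}
\Phi_v=\ &(s_v-s_{v+\ee_1}s_{v+\ee_2})^2+\sum_{\mu=1}^3\Big(\prod_{u\in v+\mathcal N}s_u-P_{v,\mu}\Big)\\
&+(1-c_v)f_v+\kappa\, c_vW_v .
\end{split}
\end{equation}
It is translation invariant and of finite range, and it defines a flow on the UHF algebra of the plane by Theorem 6.2.4 in \cite{BR}. All terms in \eqref{Phi} are positive, commute with every $s_u$, and vanish when all sites in their support are off. In a product representation whose product vector is annihilated by every $\Phi_v$, the sum $\sum_v\Phi_v$ is essentially self-adjoint on the local vectors, which are analytic, and its closure implements the flow. Applied to the product vector where all sites are off, this gives a covariant pair which we call the \emph{empty pair}.

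Let $\Omega$ be the product vector which is off outside $\Delta$, and which at each site of $\Delta$ is the first basis vector of $\mathbb C^3$ tensored with three constant functions $1$. Let $\pi_0$ be the corresponding irreducible representation on $\Vs$. For $z\in\Ba$, put $\theta_\mu=\arcsin z_\mu$. Let $U_u(z)$ be the unitary at $u$ which fixes $\omega$ and multiplies the second summand by $\exp(iw(u)\sum_\mu\theta_\mu n_{u,\mu})$, where $n_{u,\mu}$ is the variable in the $\mu$'th copy of $\mathbb C^2$. Set
$$
\gamma_z=\bigotimes_u\Ad U_u(z)^*,\qquad\pi_z=\pi_0\circ\gamma_z .
$$
The automorphism $\gamma_z$ fixes $s_u$ and $f_u$, and it fixes $P_{v,\mu}$ because $P_v$ commutes with functions of the charge. It follows that $\pi_z(\Phi_v)\Omega=0$ for all $v$. We get a covariant pair $(\pi_z,K_z)$, where $K_z$ is the closure of $\sum_v\pi_z(\Phi_v)$. The map $z\mapsto\pi_z(a)$ is norm continuous for each $a$, and $z\mapsto K_z\xi$ is continuous for each local vector $\xi$. So $K_z$ is continuous in $z$ in the strong resolvent sense.

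\begin{lemma}\label{ismono} When $\kappa$ is small enough, $(K_z)_{z\in\Ba}$ is a monopole of scale $\kappa$.
\end{lemma}
\begin{proof} Write $K_z=K_z'+\kappa\pi_z(c_0W_0)$. The space $\Vs$ is the direct sum of subspaces indexed by the set of on-sites, which differs from $\Delta$ in finitely many places, and these subspaces reduce $K'_z$. The indicator function of $\Delta$ satisfies $s_v=s_{v+\ee_1}s_{v+\ee_2}$ for all $v$. If the set of on-sites is not $\Delta$, this identity fails at a changed site $(i,j)$ with $i+j$ maximal, so $K'_z\ge1$ on the corresponding subspace. When the set of on-sites is $\Delta$, the origin is the only on-site with $c_v=1$, and $K'_z$ acts as
$$
\sum_{v\in\Delta\setminus\{0\}}f_v+\sum_{\mu=1}^3\sum_{v\in\Delta}(1-P_{v,\mu}).
$$
Let $V:\mathbb C^3\to\Vs$ be the isometry obtained by letting the $\mathbb C^3$-component of $\Omega$ at the origin vary. By Lemma \ref{hook},
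$$
K_z'V=0,\qquad K'_z\ge\tfrac14(1-VV^*).
$$
Thus $E(K_z)=0$ and $E_e(K_z)\ge\frac14$, which is at least $5\kappa$ when $\kappa\le\frac1{20}$.

The expectation of the second Pauli matrix in the vector $n\mapsto e^{i\theta n}$ is $\sin\theta$, and hence $V^*\pi_z(c_0W_0)V=M(z)$. With respect to the projection $VV^*$, the operator $K_z/\kappa+1$ is therefore a $2\times2$ matrix with first diagonal entry $M(z)+1$, second diagonal entry at least $1/(4\kappa)$, and off-diagonal entries of norm at most $4$. It follows that
$$
\lim_{\kappa\to0}\ \sup_z\left\|(K_z/\kappa+1)^{-1}-V(M(z)+1)^{-1}V^*\right\|=0 .
$$
Since $t\mapsto(t+1)^{-1}$ generates $C_0([0,\infty))$, we get \eqref{mono} for small $\kappa$.
\end{proof}

\subsection{The system on $\mathbb Z^3$}

Fix $\kappa\le\frac1{20}$ as in Lemma \ref{ismono}. Let $A=\bigotimes_{\mathbb Z^3}M_{25}$, and let $\alpha$ be the flow obtained by using the interaction \eqref{Phi} in each of the planes $\mathbb Z^2\times\{k\}$, with no interaction between the planes. Let $\mathcal R$ consist of the covariant pairs which, up to unitary equivalence, are tensor products over the planes of finitely many pairs $(\pi_z,K_z)$ and otherwise of empty pairs. Then $H\ge0$ for all $(\pi,H)\in\mathcal R$.

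\begin{lemma}\label{isfam} $\mathcal R$ is a $K$-family.
\end{lemma}
\begin{proof} Let $(\pi,H)\in\mathcal R$, and take $n$ so large that the planes $k\ge n$ are empty. Define $\pi_{n,z}$ on $\Hs\otimes\Vs$ as follows. The planes $k<n$ act on $\Hs$ as before, the plane $n$ acts on $\Vs$ by $\pi_z$, and a plane $k>n$ acts on $\Hs$ as the plane $k-1$ did. With $H_{n,z}=H\otimes1+1\otimes K_z$ this is a pair in $\mathcal R$, and A) holds. Since $\pi_{n,z}(a)=\pi(a)\otimes1$ when $a$ is supported in the planes $k<n$, also B) holds.
\end{proof}

\begin{lemma}\label{hvz} Let $(\pi,H)\in\mathcal R$ be the pair in which all planes are empty. Then $E_e(H+\pi(h))\ge E(H+\pi(h))+1$ for all $h=h^*\in A$.
\end{lemma}
\begin{proof} By continuity we may assume that $h$ is supported in a finite set $\Lambda$. Set $E=E(H+\pi(h))$. For a finite set $O\subseteq\mathbb Z^3\setminus\Lambda$, let $\Hs_O$ be the subspace where $O$ is the set of on-sites outside $\Lambda$. These subspaces are finite dimensional, they reduce $H+\pi(h)$, and $\Hs=\bigoplus_O\Hs_O$. It suffices to show that $H+\pi(h)\ge E+1$ on all but finitely many of them.

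The last on-site on a line parallel to $\ee_1$ contributes $1$ to the first term in \eqref{Phi}. So on $\Hs_O$ the operator $H$ is bounded below by the number of such lines which meet $O$, and the same holds for $\ee_2$. Since a site is determined by the two lines through it, $H\ge|O|^{1/2}$ on $\Hs_O$. This takes care of the sets $O$ with more than $(E+1+\|h\|)^2$ elements.

The supports of the terms \eqref{Phi} have diameter at most $7$ in the maximum norm. Assume that $O=O_1\sqcup O_2$, where $O_2\neq\emptyset$ has distance more than $7$ from $O_1\cup\Lambda$. Then $\Hs_O$ is the tensor product of $\Hs_{O_1}$ and the spins in $O_2$. Accordingly $H+\pi(h)$ is the sum of its restriction to $\Hs_{O_1}$ and the energy of the spins in $O_2$, and the latter is at least $1$. Hence $H+\pi(h)\ge E+1$ on $\Hs_O$. Only finitely many sets $O$ of bounded cardinality do not split in this way.
\end{proof}

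We can now give the \emph{proof of Theorem \ref{spin}:} Lemma \ref{hvz} gives \eqref{gap}, so $\alpha$ is not diagonalisable by Lemma \ref{ismono}, Lemma \ref{isfam} and Proposition \ref{obstruction}. The last statement follows from Lemma \ref{fixed} and Lemma \ref{models} b).

\section{$C^*$-algebras that are not of type I}\label{secgen}

In this section $A$ is unital, separable and not of type I. Kishimoto constructed approximately inner flows which are covariant in a given irreducible representation in \cite{K3}. Here we must treat a whole family of representations simultaneously, and we need the Hamiltonians to have compact resolvent.

\subsection{A family of irreducible representations}

Let $\mathcal E$ be a Hilbert module over a unital $C^*$-algebra $C$. We call a unital action of a $C^*$-algebra on $\mathcal E$ by adjointable operators \emph{dense} when, for every unital representation $\sigma$ of $C$ on a Hilbert space $\Hs$, the commutant of the induced representation on $\mathcal E\otimes_\sigma\Hs$ is $1\otimes\sigma(C)'$. It is immediate that an interior tensor product of dense actions is dense.

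\begin{lemma}\label{closed} Let $A_1$ be a unital separable $C^*$-algebra, $q\in A_1^{**}$ a closed projection and $B\subseteq A_1$ a $C^*$-subalgebra which commutes with $q$. Assume that $qA_1q=qB$, and set $C=qB$. Then $\overline{A_1q}$ is a countably generated Hilbert $C$-module which contains $C$ as a direct summand, and $A_1$ acts densely on it.
\end{lemma}
\begin{proof} The inner product is $\langle x,y\rangle=x^*y$, and the summand is generated by $q$. Given $\sigma$, let $\tilde\pi$ be the normal extension to $A_1^{**}$ of the induced representation, and put $V\xi=q\otimes\xi$. Then $V^*\tilde\pi(a)V=\sigma(qaq)$ for $a\in A_1$, and $\tilde\pi(b)V=V\sigma(qb)$ for $b\in B$. Since $1-q$ is the limit of an increasing net of positive elements $e\in A_1$ with $qeq=0$, we have $\tilde\pi(q)V=V$. When $qaq=qb$ it follows that
$$
\tilde\pi(q)\tilde\pi(a)V=\tilde\pi(qaq)V=\tilde\pi(b)V=V\sigma(qb).
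$$
The range of $V$ is cyclic, so $\tilde\pi(q)=VV^*$. An operator $S$ which commutes with $\tilde\pi(A_1)$ therefore commutes with $VV^*$. Then $V^*SV\in\sigma(C)'$ and $S=1\otimes V^*SV$.
\end{proof}

Set $Z=C(\Ba,M_3)\oplus\mathbb C$, and from now on let $C=\bigotimes_{k\in\mathbb N}Z$ and $J=\mathbb K\otimes C$, where $\mathbb K$ is the algebra of compact operators on $\ell^2$. Let $X=\Ba\sqcup\{*\}$ be the spectrum of $Z$.

\begin{lemma}\label{dense} There is a dense action $\pi:A\to M(J)$ on the Hilbert module $\ell^2\otimes C$.
\end{lemma}
\begin{proof} We compose three dense actions. Set
$$
F=\bigotimes_{(k,j)\in\mathbb N^2}M_2,\qquad A_1=\bigotimes_{k\in\mathbb N}C(X,M_3)=C(X^{\mathbb N})\otimes M_{3^\infty}.
$$
By Glimm's theorem, in the form of Theorem 6.7.3 in \cite{P}, there are a closed projection $q\in A^{**}$ and a $C^*$-subalgebra $B\subseteq A$ commuting with $q$ such that $qAq=qB$ is isomorphic to any prescribed UHF algebra. We choose $F\otimes M_{3^\infty}$, and get from Lemma \ref{closed} a module $\mathcal E_1$ over this algebra on which $A$ acts densely.

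Represent $F$ on the Hilbert space $\Hs_F$ of the pure product state given by the first basis vector. Choose continuous functions $\theta_k:X^{\mathbb N}\to[0,1]$ which separate points. Let $\gamma$ be the $C(X^{\mathbb N})$-linear automorphism of $C(X^{\mathbb N})\otimes F$ which conjugates the $(k,j)$'th tensor factor by the rotation through the angle $\theta_k$. Then $F\otimes M_{3^\infty}$ acts on $\mathcal E_2=\Hs_F\otimes A_1$ via $\gamma|_F\otimes\operatorname{id}$. In each induced representation the means $\frac1n\sum_{j\le n}\gamma(e_{11}^{(k,j)})$ converge strongly to $\cos^2\theta_k$, by the law of large numbers. The generated von Neumann algebra therefore contains the image of $C(X^{\mathbb N})$, and hence that of $F\otimes A_1$. Since $F$ is irreducible on $\Hs_F$, the action is dense.

Let $p\in C(X,M_3)$ be a projection which is $1$ on $\Ba$ and has rank one at $*$, so that $pC(X,M_3)p=Z$. Set $q=\inf_np^{\otimes n}\in A_1^{**}$ and $B=\bigotimes_k(Z+\mathbb C(1-p))$. Then $q$ is closed and commutes with $B$, and $qA_1q=qB$. The maps $Z^{\otimes n}\ni c\mapsto qc$ are compatible. They are injective, since every state of $Z^{\otimes n}$ extends to a product state of $A_1$ which takes the value $1$ at $q$. Thus $qB\cong C$, and Lemma \ref{closed} gives a $C$-module $\mathcal E_3$ on which $A_1$ acts densely.

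The interior tensor product $\mathcal E_1\otimes\mathcal E_2\otimes\mathcal E_3$ is countably generated and contains $\Hs_F\otimes C$ as a direct summand. It is isomorphic to $\ell^2\otimes C$ by Kasparov's stabilisation theorem, \cite{L}.
\end{proof}

Fix $\pi$. By considering the universal representation of $C$ we see that $\pi(A)$ is $\sigma$-weakly dense in $J^{**}$. Hence $\pi$ identifies $J^{**}$ with a direct summand of $A^{**}$.

\begin{lemma}\label{lift} Let $T\in M(J)$, $0\le T\le\lambda$, and let $\mathcal F\subseteq A$ be a finite set such that $\|[T,\pi(a)]\|<\epsilon$ for $a\in\mathcal F$. Let $b\in J$ and $\eta>0$. There are $x_1,\dots,x_r\in A$ with $\|\sum_ix_ix_i^*\|\le\eta$ such that $h=\sum_ix_i^*x_i$ satisfies
$$
\|h\|\le\lambda,\qquad\|(\pi(h)-T)b\|<\epsilon,\qquad\|[h,a]\|<\epsilon\quad\forall a\in\mathcal F .
$$
\end{lemma}
\begin{proof} The set $\mathcal S$ of finite sums $h=\sum_ix_i^*x_i$ with $\|h\|\le\lambda$ and $\|\sum_ix_ix_i^*\|\le\eta$ is convex. Consider $T$ as an element of the summand $J^{**}$ of $A^{**}$. Let $r\ge\lambda/\eta$ and choose isometries $s_1,\dots,s_r\in J^{**}$ with orthogonal ranges. By Kaplansky's density theorem the row $(s_iT^{1/2})_i$ is a strong$^*$ limit of rows $(v_i)_i$ over $A$ of norm at most $\lambda^{1/2}$. Taking $x_i=r^{-1/2}v_i$ we see that $T$ is in the $\sigma$-weak closure of $\mathcal S$.

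Define $\Theta:A\to A^{\mathcal F}\oplus J$ by $\Theta(h)=(([h,a])_{a\in\mathcal F},\pi(h)b)$. Choose $\epsilon'<\epsilon$ with $\|[T,\pi(a)]\|\le\epsilon'$ for $a\in\mathcal F$, and set $\mathcal B=\{((c_a)_a,Tb):\|c_a\|\le\epsilon'\ \forall a\}$. The commutator $[T,a]$ in $A^{**}$ lies in the summand $J^{**}$, where it equals $[T,\pi(a)]$. So $\Theta^{**}(T)$ is in the $\sigma$-weak closures of both $\Theta(\mathcal S)$ and $\mathcal B$. It follows that $0$ is in the weak closure of the convex set $\Theta(\mathcal S)-\mathcal B$, and hence in its norm closure.
\end{proof}

\subsection{Flows from almost commuting sums}

Fix a dense sequence $\{a_i\}$ in the unit ball of $A$ and set $\epsilon_n=e^{-3n}$. The following is a Lieb--Robinson estimate, cf. Section 6.2.1 in \cite{BR}. It is essential that nothing is assumed about $[h_n,h_{n+1}]$.

\begin{lemma}\label{flow} Let $h_n\in A$ be self-adjoint with $\|h_n\|\le4\sqrt n$, and assume that
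$$
\|[h_n,a_i]\|\le\epsilon_n\ \ (i\le n),\qquad\|[h_n,h_m]\|\le\epsilon_n\ \ (m\le n-2).
$$
Set $H_N=\sum_{n\le N}h_n$. The flows $\alpha^{(N)}_t=\Ad e^{itH_N}$ converge pointwise, uniformly for $t$ in compact sets, to a flow $\alpha$. If $\sum_n\|[h_n,x]\|<\infty$, then $x$ is in the domain of its generator $\delta$ and $\delta(x)=i\sum_n[h_n,x]$.
\end{lemma}
\begin{proof} Fix $a=a_i$ and $t_0>0$. For $n\le N+1$ and $0\le t\le t_0$, put $b_n(t)=\|[h_n,\alpha^{(N)}_t(a)]\|$. By differentiating $[\alpha^{(N)}_{-t}(h_n),a]$ we find that
$$
b_n(t)\le b_n(0)+\int_0^t\left\|[[H_N,h_n],\alpha^{(N)}_s(a)]\right\|ds .
$$
The terms $[h_m,h_n]$ with $|m-n|\ge2$ have total norm at most $n\epsilon_n\le e^{-2n}$. When $|m-n|=1$ the Jacobi identity gives $\|[[h_m,h_n],\alpha_s^{(N)}(a)]\|\le8\sqrt{n+1}\,(b_m(s)+b_n(s))$. There is therefore a constant $L_0$, independent of $n$ and $N$, such that
\begin{equation}\label{gron}
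b_n(t)\le L_0e^{-2n}+16\sqrt{n+1}\int_0^t\sum_{m\le N+1,\ |m-n|\le1}b_m(s)\,ds .
\end{equation}
Choose $L$ such that $96e^2\sqrt{n+1}\le L+n/t_0$ for all $n$, and set
$$
u_n(t)=\exp\left(-2n+(L+n/t_0)t\right).
$$
Note that $u_m\le e^2u_n$ on $[0,t_0]$ when $|m-n|\le1$. Let $S<\infty$ be the supremum of $b_n(t)/u_n(t)$ over $n\le N+1$ and $t\in[0,t_0]$. It follows from \eqref{gron} that $S\le L_0+S/2$. Hence
$$
\|\alpha^{(N+1)}_t(a)-\alpha^{(N)}_t(a)\|\le\int_0^tb_{N+1}(s)\,ds\le2L_0t_0e^{Lt_0}e^{-N-1}.
$$
Negative $t$ are treated in the same way, and the convergence follows. For the last statement, take limits in $\alpha^{(N)}_t(x)-x=\int_0^t\alpha^{(N)}_s(i[H_N,x])\,ds$.
\end{proof}

\subsection{Construction of the flow}

Let $G_k\in C$ be the copy of $(M,0)\in Z$ in the $k$'th tensor factor, so that $0\le G_k\le3$. We choose the following data:
\begin{enumerate}
\item[--] diagonal matrices $0\le p_n\le1$ of finite rank on $\ell^2$, with support projections $q_n$, such that $p_{n+1}q_n=q_n$ and $q_n\to1$ strongly,
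\item[--] natural numbers $k_1<k_2<\cdots$, and
\item[--] elements $h_n=\sum_{i=1}^{r_n}x_{n,i}^*x_{n,i}\in A$.
\end{enumerate}
We write $p_n,q_n$ also for $p_n\otimes1,q_n\otimes1$, and set
\begin{align*}
T_n&=\sqrt n\,(1-p_n)+p_n\otimes G_{k_n},\\
\mathcal F_n&=\{a_1,\dots,a_n\}\cup\{h_m,\ r_mx_{m,i}:\ m\le n-2,\ i\le r_m\}.
\end{align*}
The requirements are that, for all $n$ and all $a\in\mathcal F_n$,
\begin{enumerate}
\item[i)] $\|[p_n,\pi(a)]\|<\epsilon_n$ and $\|[T_n,\pi(a)]\|<\epsilon_n$,
\item[ii)] $\|h_n\|\le4\sqrt n$ and $\|[h_n,a]\|<\epsilon_n$,
\item[iii)] $\|(\pi(h_n)-T_n)q_{n+1}\|<\epsilon_n$, and
\item[iv)] $\|\sum_ix_{n,i}x_{n,i}^*\|\le e^{-n^6}$.
\end{enumerate}
The choices are made in the order $p_1,k_1,p_2,k_2,h_1,p_3,k_3,h_2,\dots$, so that $\mathcal F_n$ is known when $p_n$ is chosen. The convex hull of an approximate unit contains a quasi-central one, \cite{Ar}. We can therefore take $p_n$ to be a convex combination of large initial coordinate projections with $\|[p_n,\pi(a)]\|<\epsilon_n/(4\sqrt n)$ for $a\in\mathcal F_n$. Note that
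$$
[p_n\otimes G_k,\pi(a)]=(1\otimes G_k)[p_n,\pi(a)]+[1\otimes G_k,\pi(a)p_n],
$$
and that the last term tends to $0$ as $k\to\infty$ because $\pi(a)p_n\in J$. Hence i) holds when $k_n$ is large. Once $p_{n+1}$ has been chosen, Lemma \ref{lift} provides $h_n$ such that ii)--iv) hold. Let $\alpha$ be the approximately inner flow given by Lemma \ref{flow}.

Let $\mathcal Y$ be the set of $y\in X^{\mathbb N}$ with $y_k=*$ for all but finitely many $k$. Evaluation at $y$ is an irreducible representation $\rho_y$ of $C$ on the finite dimensional space $\Vs_y=\bigotimes_{k:\,y_k\ne*}\mathbb C^3$. Since $\pi$ is dense, $\pi_y=(\operatorname{id}\otimes\rho_y)\circ\pi$ is an irreducible representation of $A$ on $\ell^2\otimes\Vs_y$. Set $\mathcal D_y=\bigcup_jq_j\ell^2\otimes\Vs_y$. It follows from iii) that
\begin{equation}\label{tail}
\left\|\pi_y(h_n)\xi-(1\otimes\rho_y(G_{k_n}))\xi\right\|\le\epsilon_n\|\xi\|,\qquad\xi\in q_j\ell^2\otimes\Vs_y,\ n>j .
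\end{equation}
As $\rho_y(G_k)=0$ for large $k$, the sum $\sum_n\pi_y(h_n)$ converges on $\mathcal D_y$.

\begin{lemma}\label{ham} The sum $\sum_n\pi_y(h_n)$ is essentially self-adjoint on $\mathcal D_y$. Its closure $H_y$ is positive, and $(\pi_y,H_y)$ is a covariant pair for $\alpha$. There is a compact operator $\Gamma$ on $\ell^2$ such that $(H_y+2)^{-1}\le\Gamma\otimes1$ for all $y\in\mathcal Y$.
\end{lemma}
\begin{proof} We have $\|[\pi(h_m),p_n]\|\le\epsilon_n$ for $m\le n-2$ by i). For $m\ge n-1$ we have $\|[\pi(h_m),p_n]\|\le2\epsilon_m$ by iii), since $T_m$ commutes with $p_n$. If $\eta$ is an eigenvector with eigenvalue $\pm i$ for the adjoint of the sum, it follows that
$$
\langle p_n\eta,\eta\rangle=\Big|\operatorname{Im}\sum_m\langle\pi_y(h_m)p_n\eta,\eta\rangle\Big|\le\|\eta\|^2\sum_m\|[\pi(h_m),p_n]\|\ \longrightarrow\ 0 .
$$
So $\eta=0$, and the sum is essentially self-adjoint. The operators $\pi_y(H_N)\ge0$ converge to $H_y$ on a core, and hence in the strong resolvent sense. This gives positivity and covariance.

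Since $T_n$ commutes with $q_{n+1}$, it follows from iii) that $\pi(h_n)$ is within $3\epsilon_n$ of $T_nq_{n+1}+(1-q_{n+1})\pi(h_n)(1-q_{n+1})$. Consequently
$$
\pi(h_n)\ge\sqrt n\,(1-p_n)q_{n+1}-3\epsilon_n ,
$$
and $H_y+1\ge\Lambda\otimes1$ as forms, where $\Lambda=\sum_n\sqrt n\,(1-p_n)q_{n+1}$ is a diagonal matrix. For large $j$, let $n(j)$ be the largest $n$ for which the $j$'th diagonal entry of $p_n$ is at most $\frac12$. The $j$'th entry of $q_{n(j)+1}$ is then $1$, so that of $\Lambda$ is at least $\frac12\sqrt{n(j)}$. Since $n(j)\to\infty$, we can take $\Gamma=(\Lambda+1)^{-1}$.
\end{proof}

\begin{lemma}\label{isfam2} The pairs $(\pi_y,H_y)$, $y\in\mathcal Y$, form an $M$-family.
\end{lemma}
\begin{proof} Fix $y$. For large $n$, let $y(n,z)$ be obtained from $y$ by replacing the entry $*$ in position $k_n$ by $z\in\Ba$. Then $\Vs_{y(n,z)}=\Vs_y\otimes\mathbb C^3$, and we use the pairs $(\pi_{y(n,z)},H_{y(n,z)})$. Consider a sequence $y^i=y(n_i,z_i)$ with $z_i\to z$, where either $n_i=n$ is constant or $n_i\to\infty$. Let $(\pi_\infty,H_\infty)$ be $(\pi_{y(n,z)},H_{y(n,z)})$ in the first case and $(\pi_y\otimes1,H_y\otimes1+1\otimes M(z))$ in the second.

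For $c\in C$, the matrices $\rho_{y^i}(c)$ converge to $\rho_{y(n,z)}(c)$ and $\rho_y(c)\otimes1$, respectively. Since $\pi(a)q_j\in J$, it follows that $\pi_{y^i}(a)\to\pi_\infty(a)$ strongly for all $a\in A$. Let $\xi\in\mathcal D_y\otimes\mathbb C^3$ and let $N$ be large. By \eqref{tail} the tail $\sum_{m>N}\pi_{y^i}(h_m)\xi$ is within $\epsilon_N\|\xi\|$ of $0$ in the first case. In the second case it is within $\epsilon_N\|\xi\|$ of $(1\otimes M(z_i))\xi$ as soon as $n_i>N$. Hence $H_{y^i}\xi\to H_\infty\xi$ on a core for $H_\infty$, and $(H_{y^i}+2)^{-1}\to(H_\infty+2)^{-1}$ strongly.

All these resolvents are dominated by the compact operator $\Gamma\otimes1$, so the convergence is in norm. For $g\in C_0(\mathbb R)$ it follows that $g(H_{y^i})$ converges in norm to the compact operator $g(H_\infty)$, and then $\pi_{y^i}(a)g(H_{y^i})\to\pi_\infty(a)g(H_\infty)$ in norm. The first case gives A). The second gives B), because $\Ba$ is compact and $M$ is continuous.
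\end{proof}

\subsection{The KMS states}

For $I\subseteq\mathbb N$, let $\alpha_I$ be the flow obtained from Lemma \ref{flow} when $h_n$ is replaced by $0$ for $n\notin I$, and let $\delta_I$ be its generator. When $n\notin I$, the Dyson expansion shows that $\alpha_{I\cup\{n\}}$ is the perturbation of $\alpha_I$ by $h_n$.

\begin{lemma}\label{small} Let $\beta\ne0$. There is a constant $L_\beta$ such that $\varphi(h_n)\le L_\beta n^{-4}$ for all $n$, all $I$ and all $\beta$-KMS states $\varphi$ for $\alpha_I$.
\end{lemma}
\begin{proof} By Theorem 5.3.15 in \cite{BR},
$$
\varphi(x^*x)\log\frac{\varphi(x^*x)}{\varphi(xx^*)}\le-i\beta\varphi(x^*\delta_I(x))
$$
for $x$ in the domain of $\delta_I$. Write $x_i=x_{n,i}$ and $H'=\sum_{m\in I,\,m\le n+1}h_m$. Since $r_nx_i\in\mathcal F_m$ for $m\ge n+2$, it follows from Lemma \ref{flow} that $x_i$ is in the domain, and that $\|\delta_I(x_i)-i[H',x_i]\|\le1/r_n$. Moreover $\|x_i\|\le1$ and
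$$
\Big\|\sum_ix_i^*[H',x_i]\Big\|\le2\|H'\|\|h_n\|\le32(n+1)^2 .
$$
Summing over $i$, and using the log-sum inequality and iv), we get
$$
\varphi(h_n)\left(\log\varphi(h_n)+n^6\right)\le33|\beta|(n+1)^2 .
$$
So either $\varphi(h_n)\le e^{-n^6/2}$ or $\varphi(h_n)\le66|\beta|(n+1)^2n^{-6}$.
\end{proof}

We can now assemble the \emph{proof of Theorem \ref{general}:} The operators $H_y$ have compact resolvent, and so have their bounded perturbations. Thus \eqref{gap} holds, and $\alpha$ is not diagonalisable by Lemma \ref{isfam2} and Proposition \ref{obstruction}. The rest of a) follows from Lemma \ref{fixed} and Lemma \ref{models} b).

For b) we use Araki's perturbation theory, cf. Section 5.4.1 in \cite{BR} and Chapters 5 and 12 in \cite{OP}. To a $\beta$-KMS state $\varphi$ for a flow and an element $h=h^*$ it associates a $\beta$-KMS state $\varphi'$ for the perturbed flow, which is quasi-equivalent to $\varphi$. The two relative entropies of $\varphi$ and $\varphi'$ add up to $\beta(\varphi(h)-\varphi'(h))$, and by Pinsker's inequality this sum dominates $\|\varphi-\varphi'\|^2$. By Lemma \ref{small}, adding or removing the term $h_n$ therefore moves a $\beta$-KMS state for $\alpha_I$ by at most $(|\beta|L_\beta)^{1/2}n^{-2}$ in norm.

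Let $\varphi$ be an extremal, i.e. factorial, $\beta$-KMS state for $\alpha$. By removing $h_1,h_2,\dots$ one at a time we get a norm convergent sequence of $\beta$-KMS states for the flows $\alpha_{\{n>N\}}$, and these flows converge to the trivial flow by ii). When flows converge, limits of their $\beta$-KMS states are $\beta$-KMS states for the limit flow, by Proposition 5.3.25 in \cite{BR}. The limit is therefore a tracial state. It is normal in the GNS representation of $\varphi$, so it is factorial and quasi-equivalent to $\varphi$. Conversely, by adding $h_1,h_2,\dots$ to an extremal tracial state we get in the limit an extremal $\beta$-KMS state for $\alpha$ which is quasi-equivalent to it. Distinct extremal $\beta$-KMS states are disjoint, by Theorem 5.3.30 in \cite{BR}, and so are distinct extremal tracial states. This proves b).

\section{Applications to graph $C^*$-algebras and UHF algebras}

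Theorem \ref{general} applies to every simple infinite dimensional $C^*$-algebra of a countable graph with finitely many vertices. Each of these, and in particular each Cuntz algebra, carries an approximately inner flow which is not cocycle conjugate to any of the actions $\sigma^F$ studied in \cite{CT}, for any graph and any potential $F$. On a UHF algebra the flow from Theorem \ref{general} has exactly one $\beta$-KMS state for each $\beta\ne0$. Since an AF flow fixes a regular masa, neither this flow nor the time evolution in Theorem \ref{spin} is a cocycle perturbation of an AF flow.

It is shown in Section 4.1 of \cite{CT} that a flow on a simple $C^*$-algebra fixes an abelian subalgebra pointwise when it has a $\beta$-KMS state, $\beta\ne0$, which factorises through a conditional expectation onto that subalgebra. Our results, which were obtained from ground states, therefore have the following consequence at all positive temperatures.

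\begin{cor} Let $\alpha$ be the flow from Theorem \ref{spin}, or the flow from Theorem \ref{general} on a simple $C^*$-algebra. Let $\beta\ne0$ and let $\varphi$ be a $\beta$-KMS state for a cocycle perturbation of $\alpha$. There is no Cartan subalgebra such that $\varphi$ factorises through its conditional expectation.
\end{cor}

\begin{remark} The interaction \eqref{Phi} was designed for the purpose, and the third dimension is used to make room for infinitely many independent monopoles. The argument does not decide whether a familiar model, such as the Heisenberg ferromagnet, is diagonalisable, or whether Theorem \ref{spin} holds in one or two dimensions. Nor does it decide whether the domains of our generators contain a masa, a property considered in \cite{K4}.
\end{remark}

\begin{thebibliography}{CZL}

\bibitem[Ar]{Ar} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977), 329--355.

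\bibitem[Be]{Be} M. V. Berry, \emph{Quantal phase factors accompanying adiabatic changes}, Proc. Roy. Soc. London Ser. A 392 (1984), 45--57.

\bibitem[BK]{BK} O. Bratteli and A. Kishimoto, \emph{AF flows and continuous symmetries}, Rev. Math. Phys. 13 (2001), 1505--1528.

\bibitem[BR]{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, second edition, Springer, 1997.

\bibitem[CZL]{CZL} B.-T. Chen, Z. Zhou and B. Lian, \emph{Translationally covariant modulated symmetries: classification and Goldstone}, arXiv:2606.07952.

\bibitem[CT]{CT} J. Christensen and K. Thomsen, \emph{Diagonality of actions and KMS weights}, J. Operator Theory 76 (2016), 449--471.

\bibitem[GP]{GP} K. Grove and G. K. Pedersen, \emph{Diagonalizing matrices over $C(X)$}, J. Funct. Anal. 59 (1984), 65--89.

\bibitem[HL]{HL} Y.-M. Hu and B. Lian, \emph{The bosonic quantum breakdown Hubbard model}, preprint, 2024.

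\bibitem[K1]{K1} A. Kishimoto, \emph{Locally representable one-parameter automorphism groups of AF algebras and KMS states}, Rep. Math. Phys. 45 (2000), 333--356.

\bibitem[K2]{K2} A. Kishimoto, \emph{Examples of one-parameter automorphism groups of UHF algebras}, Comm. Math. Phys. 216 (2001), 395--408.

\bibitem[K3]{K3} A. Kishimoto, \emph{Approximately inner flows on separable $C^*$-algebras}, Rev. Math. Phys. 14 (2002), 649--673.

\bibitem[K4]{K4} A. Kishimoto, \emph{Approximate AF flows}, J. Evol. Equ. 5 (2005), 153--184.

\bibitem[L]{L} E. C. Lance, \emph{Hilbert $C^*$-modules}, London Math. Soc. Lecture Note Series 210, Cambridge University Press, 1995.

\bibitem[Li]{Li} X. Li, \emph{Every classifiable simple $C^*$-algebra has a Cartan subalgebra}, Invent. Math. 219 (2020), 653--699.

\bibitem[LR]{LR} X. Li and J. Renault, \emph{Cartan subalgebras in $C^*$-algebras. Existence and uniqueness}, Trans. Amer. Math. Soc. 372 (2019), 1985--2010.

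\bibitem[Na]{Na} B. Nachtergaele, \emph{The spectral gap for some spin chains with discrete symmetry breaking}, Comm. Math. Phys. 175 (1996), 565--606.

\bibitem[N]{N} S. Neshveyev, \emph{KMS states on the $C^*$-algebras of non-principal groupoids}, J. Operator Theory 70 (2013), 513--530.

\bibitem[OP]{OP} M. Ohya and D. Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993.

\bibitem[P]{P} G. K. Pedersen, \emph{$C^*$-algebras and their Automorphism Groups}, Academic Press, 1979.

\bibitem[Re1]{Re1} J. Renault, \emph{A Groupoid Approach to $C^*$-algebras}, Lecture Notes in Mathematics 793, Springer, 1980.

\bibitem[Re2]{Re2} J. Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish Math. Soc. Bull. 61 (2008), 29--63.

\end{thebibliography}

\end{document}
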